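\documentclass{article}

\usepackage[english]{babel}
\usepackage[letterpaper,top=3cm,bottom=3cm,left=4cm,right=4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nump}{\textup{\#P}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}

\title{Minimizing Completion Times of Stochastic Jobs\\ is Hard Even with Equal Means: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Moseley, Pruhs, Uetz, and Zhou proved that it is \nump-hard to decide whether stochastic jobs on parallel identical machines can be scheduled with expected total completion time at most a given threshold, even for two-point distributions. Their proof, like a later one by Hwang, forces the structure of an optimal policy by means of rare blocker jobs and a theorem on stochastically ordered processing times. We give a short proof that needs neither. It uses two machines, and jobs that take time $M+s_j$ or $M-s_j$ with equal probability. Expanding the squares of the two machine loads shows that the optimal expected cost is an explicit constant minus half the expected value of $|\pm s_1\pm\dots\pm s_n|$. Two such values count the solutions of a {\sc Partition} instance. The same construction shows that evaluating (W)SEPT is \nump-hard.
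\end{abstract}

\section{Introduction}

This paper is about the reason why random processing times make one of the easiest scheduling problems hard. With deterministic jobs, the total completion time on parallel identical machines is minimized by starting the shortest jobs first~\cite{BCS74}. With stochastic jobs, no hardness result was known until the recent work of Moseley, Pruhs, Uetz, and Zhou~\cite{MPUZ26}.

The model is as follows. Jobs are to be processed without preemption on $m$ identical machines. The processing times $X_j$ are independent random variables, each with \emph{at most two possible values}. Values and probabilities are given as rational numbers in binary, and the realization of $X_j$ is learned only by processing job $j$. A scheduling policy determines a start time $S_j$ and a completion time $C_j=S_j+X_j$ for every job, and its expected cost is
\[
\E\Big[\sum\nolimits_j C_j\Big].
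\]
A list scheduling policy fixes an order of the jobs and gives the next job to the first machine that becomes free. SEPT uses a non-decreasing order of $\E[X_j]$. For jobs with weights $w_j$ and cost $\E[\sum_j w_jC_j]$, WSEPT uses a non-increasing order of $w_j/\E[X_j]$.

The main theorem of~\cite{MPUZ26} states that it is \nump-hard, under Turing reductions, to decide whether some policy has expected cost at most a given number. The obstacle for any proof is that the optimum ranges over all adaptive policies, including those that idle on purpose. The known proofs deal with this by first establishing, in several steps, how an optimal policy behaves. We ask:
\begin{quote}
\emph{Is there a hard family of instances on which one inequality takes care of all policies?}
\end{quote}

\subsection{Our Results}

We give such a family, and with it a short proof of the main theorem of~\cite{MPUZ26} (Theorem~\ref{thm:main}). The theorem holds already for two machines, and for jobs that all have the same mean and take at most two, equally likely, positive values. The other hardness results of~\cite{MPUZ26}, for evaluating SEPT and WSEPT and for computing the optimal cost, are obtained on the way (Theorems~\ref{thm:SEPT} and~\ref{thm:OPT}). The only outside result we use is the \nump-hardness of counting the solutions of {\sc Partition}.

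The idea is to make adaptivity useless through symmetry. Each job has length $M$ plus a symmetric noise term, and there is an odd number of jobs. As the means are equal, minimizing the expected cost amounts to minimizing the expected squared difference of the two machine loads. As the noise is symmetric, its contribution $R$ to this difference has the same distribution under every policy. As the number of jobs is odd, the difference is at least $M-|R|$ in absolute value. List scheduling attains this bound, so the optimal cost reveals $\E|R|$, which is hard to compute.

\subsection{Scheduling Policies and Non-Anticipativity}

We allow all non-anticipatory policies in the sense of~\cite{MRW84}. In particular, a policy may adapt to everything it has observed and may leave machines idle for any length of time. A randomized policy is a mixture of deterministic ones, so it suffices to consider the latter.

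All processing times in this paper are positive. Hence the decisions at time $t$ can depend only on jobs started before $t$. That is:
\begin{quote}
(NA)\quad Suppose two realizations agree on all jobs that the policy starts before time $t$ in the first one. Then the policy acts identically in both, up to and including time $t$.
\end{quote}
We use no other property of policies. Taking $t=S_j$ shows that changing $X_j$ alone does not change $S_j$. So $S_j$ is a function of the other processing times, which gives the following standard fact.

\begin{fact}\label{fact:indep}
Under every policy, $\E[X_jS_j]=\E[X_j]\,\E[S_j]$ for each job $j$.
\end{fact}

\subsection{Relation to Existing Lower Bounds}

Two earlier proofs are closest to ours, and we borrow from several other sources.

First, the original proof~\cite{MPUZ26} reduces from counting knapsack solutions. As in~\cite{KRT00}, each item becomes a job that is long with probability $1/2$. All machines but one receive a blocker job that is long with tiny probability. An exchange argument, supported by a fact about idle times, shows that an optimal policy starts the blockers first. The theorem of Weber, Varaiya, and Walrand~\cite{WVW86} on stochastically ordered jobs then shows that SEPT is optimal. Finally, the schedules of two slightly different instances are compared case by case. From this proof we keep the deterministic dummy job at the end of the list, the subtraction of two optimal values, and the concluding binary search.

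Second, Hwang~\cite[Theorem~6.2]{Hwang26} adapts that construction to two machines and Bernoulli jobs, which take the value $0$ or one positive value. A single blocker then suffices. The proof still needs a lemma that excludes idling, a lemma that the blocker goes first, and the theorem of~\cite{WVW86}, which it extends to Bernoulli jobs by a smoothing argument. Our proof has no counterpart to any of these steps. Hwang's special case and ours are incomparable, and each implies the theorem of~\cite{MPUZ26}.

Third, the tools that we combine are known. Bounding completion times by squared machine loads goes back to Eastman, Even, and Isaacs~\cite{EEI64}. Its use for stochastic jobs, through Fact~\ref{fact:indep}, appears in the work of Weiss~\cite{Weiss90} and of M\"ohring, Schulz, and Uetz~\cite{MSU99}. Jobs with equal means were studied by Pinedo and Weiss~\cite{PW87}. Lemma~\ref{lem:K} is due to Gopalan, Nisan, and Roughgarden~\cite[Lemma~4.4]{GNR15}, and we include essentially their short proof. Lemma~\ref{lem:signs} is the familiar observation that fair signs stay fair when multiplied by signs chosen from the past. Our contribution is the instance on which these tools give the exact optimum.

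\subsection{Paper Organization}

Section~\ref{sec:list} defines the instance and computes the cost of list scheduling, which yields the hardness of evaluating (W)SEPT. Section~\ref{sec:opt} shows that no policy does better and derives the main theorem.

\section{Hardness of evaluating SEPT and WSEPT}\label{sec:list}

It is convenient to work with $\E[\sum_j S_j]$, which differs from the expected cost by the known constant $\sum_j\E[X_j]$. Throughout, $\eps_1,\eps_2,\dots$ are independent and uniform in $\{-1,+1\}$. Our reductions start from the following problem.

\begin{definition}[{\sc \#Partition}]
Given nonnegative integers $a_1,\dots,a_r$ in binary, count the sign vectors in $\{-1,+1\}^r$ for which the signed sum of the $a_j$ is zero. Equivalently, compute $\Pr[\sum_j\eps_ja_j=0]$.
\end{definition}

This is a standard \nump-hard problem.\footnote{Counting the subsets of given integers that sum to a target $B$ is \nump-hard~\cite{Simon77,FH09}. If the integers have total $A$, then appending $|A-2B|$ gives a {\sc Partition} instance with exactly twice as many solutions.} For a vector $s=(s_1,\dots,s_n)$ of nonnegative integers, let
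\[
K(s):=\E\,\Big|\sum\nolimits_{j=1}^n\eps_js_j\Big|\,.
\]

\begin{lemma}[\cite{GNR15}]\label{lem:K}
Computing $K(s)$ is \nump-hard, also when $n$ is required to be even.
\end{lemma}

\begin{proof}
For an integer $z$, the number $\frac12(|z+1|+|z-1|)-|z|$ equals $1$ if $z=0$, and $0$ otherwise. Substituting $z=\sum_j\eps_ja_j$ and taking expectations gives
\[
K(a_1,\dots,a_r,1)-K(a_1,\dots,a_r)=\Pr\Big[\sum\nolimits_j\eps_ja_j=0\Big].
\]
Appending a zero to a vector does not change $K$, so we can make both lengths even.
\end{proof}

The rest of the section proves the following theorem.

\begin{theorem}\label{thm:SEPT}
Computing the expected cost of SEPT is \nump-hard on two machines, however ties are broken. The same holds for WSEPT, already with unit weights.
\end{theorem}

Take any $s=(s_1,\dots,s_n)$ with $n=2k$, and let $M:=1+\sum_j s_j$.

\medskip\noindent
\textbf{The Instance:} There are two machines and $n+1$ jobs. The \emph{item jobs} $j=1,\dots,n$ and the \emph{dummy job} $0$ have processing times
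\[
X_j=M+\eps_js_j\quad(j=1,\dots,n),\qquad X_0=M .
\]
All of them are positive and have mean $M$, and the instance has size polynomial in that of $s$.

\medskip
Given a policy, let $\sigma_j=+1$ if job $j$ runs on machine~1, and $\sigma_j=-1$ if it runs on machine~2. The noise terms contribute
\[
R:=\sum\nolimits_{j=1}^n\sigma_j\eps_js_j
\]
to the difference between the two machine loads, and $|R|<M$. Although the $\sigma_j$ are chosen adaptively, the policy has no influence on the distribution of $R$.

\begin{lemma}\label{lem:signs}
Under every policy, $R$ has the same distribution as $\sum_j\eps_js_j$. In particular, $\E|R|=K(s)$ and $\E[R^2]=\sum_js_j^2$.
\end{lemma}

\begin{proof}
Consider the map from $\{-1,+1\}^n$ to itself that sends $\eps$ to $(\sigma_1\eps_1,\dots,\sigma_n\eps_n)$. Let $\eps\ne\eps'$, and among the jobs with $\eps_j\ne\eps'_j$ let $j$ be one that starts earliest under $\eps$. By (NA), job $j$ runs on the same machine under $\eps$ and $\eps'$, so the two images differ in coordinate $j$. The map is therefore a bijection, and it preserves the uniform distribution.
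\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=0.45cm,y=0.6cm]
\node[left] at (0,1.6) {\small machine 1};
\node[left] at (0,0.4) {\small machine 2};
\draw[fill=red!25] (0,1.2) rectangle (8,2);   \node at (4,1.6) {\small $M+s_1$};
\draw[fill=red!25] (8,1.2) rectangle (14,2);  \node at (11,1.6) {\small $M-s_4$};
\draw[fill=gray!20] (14,1.2) rectangle (21,2);\node at (17.5,1.6) {\small $M$};
\draw[fill=red!25] (0,0) rectangle (6,0.8);   \node at (3,0.4) {\small $M-s_2$};
\draw[fill=red!25] (6,0) rectangle (16,0.8);  \node at (11,0.4) {\small $M+s_3$};
\draw[dashed] (14,1.2) -- (14,-0.5);
\draw[dashed] (16,0) -- (16,-0.5);
\draw[<->] (14,-0.35) -- (16,-0.35) node[midway,below] {\small $|R|$};
\end{tikzpicture}
\caption{List scheduling for one realization with $s=(1,1,3,1)$ and $M=7$. The machines finish their item jobs (red) at times that differ by $|R|$. The dummy job (gray) starts at the earlier of the two.}
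\label{fig:list}
\end{figure}

\begin{lemma}\label{lem:list}
List scheduling in any order that has the dummy job last gives
\[
\E\Big[\sum\nolimits_jS_j\Big]=k^2M-\tfrac12K(s).
\]
\end{lemma}

\begin{proof}
Number the item jobs in list order; see Figure~\ref{fig:list}. Since $M>\sum_js_j$, a machine that has received $i+1$ jobs finishes later than a machine that has received $i$ jobs. By induction on $i=0,\dots,k-1$, the jobs $2i+1$ and $2i+2$ therefore go to different machines, each after $i$ other jobs. Hence
\[
S_{2i+1}+S_{2i+2}=X_1+\dots+X_{2i},
\]
which has mean $2iM$. Summing over $i$, the item jobs contribute $k(k-1)M$.

Each machine receives $k$ item jobs. So the times at which the machines finish them have sum $X_1+\dots+X_n$ and differ by $|R|$. The dummy job starts at the earlier time,
\[
S_0=\tfrac12\big(X_1+\dots+X_n-|R|\big),
\]
which has mean $kM-\frac12K(s)$ by Lemma~\ref{lem:signs}.
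\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SEPT}]
Lengthen the dummy job to $M+1$. Then it is last in every SEPT order, and the length of the last job affects no start time. So by Lemma~\ref{lem:list} the expected cost of SEPT determines $K(s)$, and Lemma~\ref{lem:K} applies. With unit weights, WSEPT is SEPT.
\end{proof}

\section{Hardness of the optimal expected cost}\label{sec:opt}

We return to the instance with $X_0=M$ and turn to arbitrary policies.

\begin{theorem}\label{thm:OPT}
Computing the minimum of $\E[\sum_jC_j]$ over all policies is \nump-hard. This holds even for two machines, and for jobs that have a common mean and take at most two, equally likely, positive values.
\end{theorem}

All that is missing is a lower bound to match Lemma~\ref{lem:list}.

\begin{lemma}\label{lem:lower}
Every policy satisfies $\E[\sum_jS_j]\ge k^2M-\frac12K(s)$.
\end{lemma}

\begin{proof}
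Fix a realization, and let $L_1$ and $L_2$ be the total processing times of the jobs on machines~1 and~2. With or without idle time, $S_j$ is at least the total processing time of the jobs that precede $j$ on its machine. Expanding the squares thus gives
\begin{equation}\label{eq:squares}
L_1^2+L_2^2\;\le\;\sum_{j=0}^n\big(X_j^2+2X_jS_j\big).
\end{equation}
Next, $L_1-L_2=M\sum_{j=0}^n\sigma_j+R$. A sum of an odd number of signs is a nonzero integer, so $|L_1-L_2|\ge M-|R|>0$. Therefore
\begin{equation}\label{eq:parity}
2(L_1^2+L_2^2)=(L_1+L_2)^2+(L_1-L_2)^2\;\ge\;\Big(\sum_{j=0}^nX_j\Big)^2+(M-|R|)^2 .
\end{equation}
Together, \eqref{eq:squares} and \eqref{eq:parity} give
\[
4\sum_{j=0}^nX_jS_j\;\ge\;\Big(\sum_{j=0}^nX_j\Big)^2+(M-|R|)^2-2\sum_{j=0}^nX_j^2 .
\]
Now take expectations, using Fact~\ref{fact:indep} on the left and Lemma~\ref{lem:signs} on the right. With $V:=\sum_js_j^2$, the sum of the variances, we obtain
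\begin{align*}
4M\,\E\Big[\sum\nolimits_jS_j\Big]
&\ge\big((n+1)^2M^2+V\big)+\big(M^2-2MK(s)+V\big)\\
&\qquad-2\big((n+1)M^2+V\big)\\
&=n^2M^2-2MK(s).
\end{align*}
Divide by $4M$ and recall that $n=2k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:OPT}]
By Lemmas~\ref{lem:list} and~\ref{lem:lower}, list scheduling with the dummy job last is optimal. Adding $\sum_j\E[X_j]=(2k+1)M$, the minimum expected cost is
\begin{equation}\label{eq:opt}
\mathrm{OPT}=(k+1)^2M-\tfrac12K(s).
\end{equation}
This value determines $K(s)$, and Lemma~\ref{lem:K} applies.
\end{proof}

The main theorem now follows by binary search, as in~\cite{MPUZ26}.

\begin{theorem}\label{thm:main}
Given stochastic jobs on parallel identical machines and a rational $x>0$, it is \nump-hard under polynomial-time Turing reductions to decide whether some policy has $\E[\sum_jC_j]\le x$. This holds under all the restrictions of Theorem~\ref{thm:OPT}.
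\end{theorem}

\begin{proof}
On our instance the optimum is attained, so the answer is yes exactly when $\mathrm{OPT}\le x$. Since $2^nK(s)$ is an integer, \eqref{eq:opt} shows that $2^{n+1}\mathrm{OPT}$ is a positive integer of size at most $2^{n+1}(k+1)^2M$. Binary search finds it with $O(n+\log M)$ queries, each of polynomial length. This gives $K(s)$, which is \nump-hard to compute by Lemma~\ref{lem:K}.
\end{proof}

\section*{Conclusions}

The optimal expected cost is hard to compute even without rare events, jobs of length zero, or differing means. High variance is not needed either. The proof works for any integer $M>\sum_js_j$, so the squared coefficients of variation $s_j^2/M^2$ can be made exponentially small. As in~\cite{MPUZ26}, the hardness concerns the value of an optimal policy. On our instances such a policy is easy to write down, so they do not settle the question, raised in~\cite{MPUZ26}, of how hard it is to find one in general.

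\end{document}
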